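\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{center}
{\Large\bf Elliptic beta integrals, quantum Wronskians,\\[2mm]
and the solution of the multi-spin lattice model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}\noindent{\bf Abstract}

We solve the Bazhanov--Sergeev lattice model with $SU(n)$ spins and elliptic
gamma function weights, for every $n$ and all nomes $0<p,q<1$. The partition
function on a large torus equals the value predicted by the inversion relation,
up to an exponentially small relative error. No assumption on analyticity or
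positivity is made. The low-lying spectrum of the transfer matrix is formed by
$n-1$ species of particles, and we find their dispersion laws, their scattering
amplitudes, and the exact correlation length. As $p,q\to1$ these data turn into
the masses and the S-matrix of the $A_{n-1}^{(1)}$ affine Toda theory. The proof
combines unitarity of the elliptic Fourier transformation with a system of
quantum Wronskian relations, valid for every width of the lattice.

{\small\tableofcontents}

\section{Introduction}

A solution of the Yang--Baxter equation
\begin{equation}
\mathbb R_{12}(u-v)\,\mathbb R_{13}(u)\,\mathbb R_{23}(v)
=\mathbb R_{23}(v)\,\mathbb R_{13}(u)\,\mathbb R_{12}(u-v)
\end{equation}
gives a family of commuting transfer matrices. To solve the corresponding
model one still has to find their eigenvalues on a large lattice \cite{Baxter}.
For the six-vertex model this can be done rigorously by the Bethe ansatz, see
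\cite{DKKMT} and the references there. Much less is known when $\mathbb R$ is
an integral operator.

At the elliptic level such operators come from the elliptic beta integral
\cite{S1} and the elliptic Fourier transformation \cite{S2,SW}. This integral is
the star-triangle relation of a model with continuous spins \cite{BS1,S3}, and
Derkachov and Spiridonov \cite{DS} built from it the general R-operator of
rank 1. A model of arbitrary rank, with spins in the maximal torus of $SU(n)$,
was introduced by Bazhanov and Sergeev \cite{BS2}. Its integrability follows
\cite{BKS} from a transformation due to Rains \cite{R}. Its partition function is
the superconformal index of a four-dimensional quiver gauge theory with one
$SU(n)$ factor at each lattice site \cite{S3,Y}.

The free energy of these models was predicted in \cite{BS1,S3,BS2} by the
inversion relation method \cite{Str,Bax82}. That method assumes that the partition
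function per site is analytic and has no zeros in a strip of the spectral
parameter. The lack of a justification is pointed out already in \cite{BS1}.
For $n\geq3$ there is a further obstacle: the edge weights are complex, so even
the existence of a dominant eigenvalue is in question.

In the present paper we prove the prediction for all $n$ and determine the
excitations above the ground state. Put $r=\sqrt{pq}$ and $z=r^u$, where
$0<\re u<n$. The partition function per site is
\begin{equation}\label{lam}
\lambda(u)=\exp\sum_{l=1}^\infty
\frac{(1-r^{2l})(z^l+r^{nl}z^{-l})}{l\,(1-p^l)(1-q^l)(1+r^{nl})},
\end{equation}
and for real $u$ the ratio of the two largest moduli of eigenvalues of the
two-row transfer matrix tends to
\begin{equation}\label{gap}
z\,\frac{\theta(-r/z;r^{2n})\,\theta(-r^{n-1}/z;r^{2n})}
{\theta(-rz;r^{2n})\,\theta(-r^{n-1}z;r^{2n})}<1 .
\end{equation}
The main results are Theorem \ref{spectrum} on the particle structure of the
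spectrum and Theorem \ref{partition} on the partition function. They rest on
the exact functional relations of Theorem \ref{wronsk}.

The closest earlier work is of rank 1. A quantum Wronskian relation with two
dual shifts appears in Al.~Zamolodchikov's study of the sinh-Gordon model
\cite{Z}. It was derived on the lattice by Bytsko and Teschner \cite{BT} and used
by Teschner \cite{Te} for a partly conjectural description of the spectrum; see
also \cite{Se}. Baxter operators for the R-operator of \cite{DS} were constructed
in \cite{CDKK}. We also use two familiar ideas: Casorati determinants of solutions
of a Baxter equation obey bilinear relations \cite{KLWZ}, and excitations can be
classified by the zeros of eigenvalues \cite{KZ}. The new points are the Wronskian
system of higher rank, the control of its poles, and the passage to infinite
width by a compactness argument which needs no hypothesis on zeros.

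\section{The multi-spin model}

Fix $n\geq2$. The model is symmetric in $p$ and $q$, so we take $0<p\leq q<1$
and write
$$
r=\sqrt{pq},\quad p=r^\alpha,\quad q=r^\beta,\quad \alpha+\beta=2,\quad
\delta=1-\beta\in[0,1).
$$
We call the nomes \emph{generic} if $\beta$ is irrational. The functions
$\theta(z;p)$ and $\Gamma(z)=\Gamma(z;p,q)$ are defined in the Appendix. A spin is
a point of
$\T=\{(x_1,\dots,x_n):|x_a|=1,\ x_1\cdots x_n=1\}$. The edge weight and the
(positive) one-site measure are
$$
W_t(x,y)=\prod_{a,b=1}^n\Gamma(tx_a/y_b),\qquad
d\mu(x)=\frac{(p;p)_\infty^{n-1}(q;q)_\infty^{n-1}}
{n!\,\prod_{a\neq b}\Gamma(x_a/x_b)}\prod_{a=1}^{n-1}\frac{dx_a}{2\pi\ii x_a}.
$$
Note that $\overline{W_t(x,y)}=W_{\bar t}(y,x)$ and $W_t(x,y)W_{pq/t}(y,x)=1$.
Hence $|W_t|=1$ if $|t|=r$. We use three forms of the spectral parameter,
$$
u,\qquad t=r^{u/n},\qquad z=t^n=r^u .
$$
The variable $z$ has the period $\ii K$ in $u$, where $K=2\pi/|\log r|$. The
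physical strip $\Pi=\{0<\re u<n\}$ corresponds to $r<|t|<1$. For a function of $u$
we put $f^\dagger(u)=\overline{f(n-\bar u)}$.

A row consists of $N\geq2$ spins $x_j=(x_{j,1},\dots,x_{j,n})$, $j\in\Z/N\Z$. Let
$\mathcal H$ be the space of functions in $L^2(\T^N,\mu^{\otimes N})$ symmetric in
the components of each spin. The transfer matrices $\mathbf T(u)$ and
$\widetilde{\mathbf T}(u)$, $u\in\Pi$, are the operators in $\mathcal H$ with the
continuous kernels
$$
\prod_{j}W_t(x_j,y_j)\,W_{r/t}(y_j,x_{j+1})\qquad\text{and}\qquad
\prod_{j}W_t(y_j,x_j)\,W_{r/t}(x_{j+1},y_j).
$$
They are conjugate by the inversion $x\mapsto x^{-1}$. Rows of the two kinds
alternate, and the partition function on a torus with $2MN$ sites is
$$
Z_{M,N}(u,u')=\operatorname{tr}\big(\mathbf T(u)\widetilde{\mathbf T}(u')\big)^M .
$$
This is the model of \cite{BS2} with equal vertical rapidities. For $n=2$ its
weights are the kernels of the parameter permutation operators of \cite{DS}.

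The only deep result which we quote is the following transformation
\cite[Theorem 4.1]{R}. For $s,s'\in\mathbb C^{n+m}$ put
$I_n(s;s')=\int\prod_{i,a}\Gamma(s_i/y_a)\Gamma(s'_iy_a)\,d\mu(y)$, and define $I_m$
in the same way for $SU(m)$. For $m=1$ it is the integrand at $y=1$. Suppose that
$\prod s_i=S^m$, $\prod s'_i=S'^m$ and $SS'=pq$. Then
\begin{equation}\label{rains}
I_n(s;s')=\prod_{i,j}\Gamma(s_is'_j)\cdot I_m(S/s;\,S'/s'),
\end{equation}
provided that all parameters of both integrals have moduli less than 1.

The spectrum will be expressed through the functions
\begin{equation}\label{b}
b_a(u)=z^{1-a/n}\,\frac{\theta(r^a/z;r^{2n})}{\theta(r^az;r^{2n})},\qquad
\epsilon_a(u)=b_a(u)\,b_a(n-u),\qquad 0<a<n .
\end{equation}
One has $b_a(-u)=1/b_a(u)$ and $b_a(n-u)=-b_{n-a}(u)$. Thus $b_a$ is holomorphic in
$\overline\Pi$ and has modulus 1 on the boundary, so $|b_a|<1$ in $\Pi$. Its zeros
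in $\Pi$ are simple and lie at $a+\ii K\Z$. Further,
$\epsilon_a=\epsilon_{n-a}=\epsilon_a^\dagger$. On the imaginary axis $\epsilon_a$
winds once per period, and by Hopf's lemma it does so monotonically. So
$\epsilon_a$ maps $\ii\mathbb R/\ii K\Z$ bijectively onto the unit circle.

\section{General strategy and a uniform bound}

We proceed in three stages:
\begin{itemize}
\item we show that all eigenvalues of the transfer matrix divided by
$\lambda(u)^N$ are bounded in $\Pi$, uniformly in $N$;
\item we derive exact functional relations and use them to find all possible
limits of these functions as $N\to\infty$;
\item we count the eigenvalues near each kind of limit by deforming the nomes
to $p=q=0$.
\end{itemize}

Let $[\mathbf U\psi](x_1,\dots,x_N)=\psi(x_2,\dots,x_N,x_1)$, and let $\Phi$ be the
unitary operator of multiplication by $\Phi(x)=\prod_jW_r(x_j,x_{j+1})$. Put
$$
\mathbf Q(u)=\lambda(u)^{-N}\,\mathbf T(u)\,\Phi^{-1},\qquad
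\widetilde{\mathbf Q}(u)=\lambda(u)^{-N}\,\Phi\,\widetilde{\mathbf T}(u).
$$
Since $\Phi(x^{-1})=\Phi(x)^{-1}$, these two families are unitarily equivalent.
They commute with $\mathbf U$, and comparison of the kernels gives
\begin{equation}\label{adj}
\mathbf U\,\mathbf Q(u)^*=\widetilde{\mathbf Q}(n-\bar u).
\end{equation}
The kernel of $\mathbf T(u)\widetilde{\mathbf T}(u')$ at $(x,x')$ is the product over
$j$ of the integrals $I_n$ with $s=(tx_j,\,t'x'_j)$ and
$s'=(r/tx_{j+1},\,r/t'x'_{j-1})$. Apply \eqref{rains} with $m=n$ and $S=tt'$. The new
integrals form the kernel of $\widetilde{\mathbf T}(u')\mathbf T(u)$, and the
prefactor is
$$
\prod_j\frac{W_r(x_j,x_{j+1})}{W_r(x'_{j-1},x'_j)}\,
\frac{W_{rt/t'}(x_j,x'_{j-1})}{W_{rt/t'}(x_{j+1},x'_j)}=\frac{\Phi(x)}{\Phi(x')}.
$$
Hence $\mathbf Q(u)$ commutes with all $\widetilde{\mathbf Q}(u')$, and by \eqref{adj}
with all $\mathbf Q(u')^*$. By Fuglede's theorem the $\mathbf Q(u)$ are commuting
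compact normal operators.

We turn to their boundary values. Let
$G(x,y)=\sum G_{\kappa\kappa'}x^\kappa y^{\kappa'}$ be an absolutely convergent
Fourier series, symmetric in each spin. For a bounded operator $A$ put
$$
G\circ A=\sum G_{\kappa\kappa'}\,x^\kappa A\,x^{\kappa'},\qquad
\|G\circ A\|\leq\|A\|\sum|G_{\kappa\kappa'}| ,
$$
where the monomials are grouped into orbits of the symmetric groups. This
operation multiplies the kernel of $A$ by $G$.

The elliptic Fourier transformation $\mathbf M(t)$ \cite{S2,SW} is the one-site
operator with the kernel $W_t(x,y)/\Gamma(t^n)$. Let $\mu_0$ be the Weyl measure on
$\T$. The Schur functions $s_\nu$ with $\nu_n=0$ form an orthonormal basis for
$\mu_0$; define $\mathsf d$ by $\mathsf d s_\nu=|\nu|s_\nu$. By the Cauchy identity
$t^{\mathsf d}$ has the kernel $(1-t^n)/\prod_{a,b}(1-tx_a/y_b)$ with respect to
$\mu_0$. With $\gamma(z)=(1-z)\Gamma(z)$ we obtain
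$$
\mathbf M(t)=G_t\circ t^{\mathsf d},\qquad
G_t(x,y)=\frac{\prod_{a,b}\gamma(tx_a/y_b)}
{\gamma(t^n)\,\gamma(1)^{n-1}\prod_{a\ne b}\gamma(y_a/y_b)} .
$$
The density $d\mu/d\mu_0$ is bounded above and below, and $G_t$ is analytic near
$|t|=1$, $x,y\in\T$. Therefore $\mathbf M(t)$ is strongly continuous up to the
circle $|t|=1$, and $\mathbf M(1)=G_1(x,x)=1$.

Take \eqref{rains} with $m=1$, $s=(tx,\,r)$, $s'=(t'/x',\,r')$ and $r'=r(tt')^{-n}$,
where $|t|$ and $|t'|$ are slightly less than 1. It reads
$$
\mathbf M(t)\prod_a\Gamma(r/x_a,\,r'x_a)\,\mathbf M(t')
=\prod_a\Gamma(r'tx_a,\,rt^{n-1}/x_a)\,\mathbf M(tt')
\prod_a\Gamma(rt'/x_a,\,r't'^{\,n-1}x_a).
$$
Let $|t|\to1$ with $t'=\bar t$. The gamma functions cancel by the reflection
formula, and $\mathbf M(t)\mathbf M(\bar t)=1$. As $\mathbf M(t)^*=\mathbf M(\bar t)$,
the operator $\mathbf M(t)$ is unitary for $|t|=1$.

Let $\mathbf M_j$ be $\mathbf M(t)$ acting on the $j$-th spin, and let $\mathbf D_j$ be
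the multiplication by $W_{r/t}(x_j,x_{j+1})$. Removing one edge from the row
leaves an ordered product:
\begin{equation}\label{circuit}
\Gamma(z)^{-N}\,\mathbf T(u)=W_{r/t}(y_N,x_1)\circ
\big(\mathbf M_1\mathbf D_1\mathbf M_2\mathbf D_2\cdots\mathbf D_{N-1}\mathbf M_N\big).
\end{equation}
For $\re u=0$ the product is unitary, and $|\Gamma(z)/\lambda(u)|=1$ by \eqref{A1}.
So $\mathbf Q(u)$ is strongly continuous up to this line, its norm there is
bounded independently of $N$, and $\mathbf Q(0)=1$. The line $\re u=n$ is covered by
\eqref{adj}. Finally, $\mathbf Q(u+\ii K)=\mathbf Q(\ii K)\mathbf Q(u)$, where
$\mathbf Q(\ii K)$ multiplies all spins by an $n$-th root of unity. The spectral
theorem and the maximum principle now give the following result.

\begin{theorem}\label{bound}
The space $\mathcal H$ has an orthonormal basis of vectors $\psi$ such that
$$
\mathbf Q(u)\psi=\Lambda(u)\psi,\qquad
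\widetilde{\mathbf Q}(u)\psi=\omega\Lambda^\dagger(u)\psi,\qquad \mathbf U\psi=\omega\psi .
$$
Each $\Lambda$ is holomorphic in $\Pi$ and continuous in $\overline\Pi$. It satisfies
$\Lambda(0)=1$, $\Lambda(n)=\omega$, and $\Lambda(u+\ii K)=\chi\Lambda(u)$ with
$\chi^n=1$. Moreover, $|\Lambda|\leq C$ in $\overline\Pi$, where $C$ is independent of
$N$ and $\psi$ and is locally uniform in $p,q$.
\end{theorem}

From now on an \emph{eigenvalue} means such a function $\Lambda$, counted with
multiplicity. We measure distances between functions by the maximum over the disc
$|u-n/2|\leq1/2$. On bounded families this is equivalent to locally uniform
convergence in $\Pi$.

For fixed $N$ the pairs $(\Lambda,\omega)$ \emph{move continuously} with $p,q$, and
they can accumulate only at the zero function. Indeed, identify the spaces
$\mathcal H$ by means of the square root of the density. Then $\mathbf Q(u)$ is norm
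continuous in $p,q$. The integral of $\mathbf Q(u)^*\mathbf Q(u)$ over the disc is
compact and injective. If $\varepsilon>0$ is not in its spectrum, its spectral
subspace for $(\varepsilon,\infty)$ is finite-dimensional and varies continuously.
On this subspace we have a continuous family of commuting normal matrices.

\section{The Baxter equation and its adjoint}

In this section and the next the nomes are generic; in particular $q>r$. Fix an
eigenvector $\psi$ and put $T(u)=\lambda(u)^N\Lambda(u)$. The function
$$
F(X)=\int\prod_{j,a,b}\frac{\Gamma(X_{j,a}/y_{j,b})}{\Gamma(rX_{j+1,a}/y_{j,b})}\,
\frac{\psi(y)}{\Phi(y)}\prod_jd\mu(y_j)
$$
is holomorphic for $r<|X_{j,a}|<1$, and $F(tx)=T(u)\psi(x)$ for $x\in\T^N$. The
identity $F(tx)T(u')=F(t'x)T(u)$ extends analytically to complex spins with
$\prod_ax_{j,a}=1$. Hence $\psi$ extends holomorphically to the domain
$\max|x_{j,a}|<r^{-1}\min|x_{j,a}|$, and $F(tx)=T(u)\psi(x)$ holds wherever the left
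side is defined.

We derive a difference equation for $F$ by a version of Baxter's
triangularization argument \cite{Baxter}. Let $X=tx$ with $r/q<|t|<1$. Here
$x\in\T^N$ is fixed, each $x_j$ has distinct components, and $\psi(x)\neq0$. Put
$\phi_j(\xi)=\prod_b\theta(\xi/y_{j,b};p)$. The shift $X_{j,a}\to qX_{j,a}$ multiplies
the integrand by the $a$-th entry of the matrix
$$
g_j=\operatorname{diag}\big(\phi_j(X_{j,a})/\phi_{j-1}(rX_{j,a})\big).
$$
The interpolation matrix $C_j=C(rX_{j+1},X_j)$ of \eqref{interp} does not depend on
$y$, and it maps the vector $(\phi_j(X_{j,a}))_a$ to $(\phi_j(rX_{j+1,a}))_a$. Hence
$C_Ng_N\cdots C_1g_1$ fixes the nonzero vector $(\phi_N(rX_{1,a}))_a$, and
$$
\det(1-C_Ng_N\cdots C_1g_1)=0 .
$$
Expand this determinant by the Cauchy--Binet formula, evaluate the minors by
\eqref{frob}, multiply by the integrand of $F$, and integrate. We obtain
\begin{equation}\label{baxter}
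\sum_{k=0}^n(-1)^k\tau_k(u)\,T(u+k\beta)=0,\qquad 0<\re u<n-n\beta,
\end{equation}
with the coefficients
\begin{gather*}
\tau_k(u)=r^{N\binom k2}\sum_{I}h_I(x)\,\frac{\psi(x^I)}{\psi(x)}
\prod_j\theta\Big(r^kz\,\frac{x_{j+1,I_{j+1}}}{x_{j,I_j}};p\Big),\\
h_I(x)=\prod_j\frac{\prod_{a\in I_{j+1},\,b\notin I_j}\theta(rx_{j+1,a}/x_{j,b};p)}
{\prod_{a\in I_j,\,b\notin I_j}\theta(x_{j,a}/x_{j,b};p)} .
\end{gather*}
Here $I=(I_1,\dots,I_N)$ runs over the collections of $k$-element subsets of
$\{1,\dots,n\}$, and $x_{j,I_j}=\prod_{a\in I_j}x_{j,a}$. The point $x^I$ has the
components $q^{1-k/n}x_{j,a}$ for $a\in I_j$ and $q^{-k/n}x_{j,a}$ otherwise.
Difference operators of this form are known as transfer matrices of the factorized
elliptic L-operator \cite{H,Yagi}. We need only that the $\tau_k$ are entire and
$\ii K$-periodic, and that
\begin{equation}\label{tau}
\tau_k(u+\alpha)=(-r^kz)^{-N}\tau_k(u),\quad \tau_0=\theta(z;p)^N,\quad
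\tau_n=r^{N\binom n2}\theta(r^nz;p)^N .
\end{equation}

Now repeat the argument for
$\widetilde{\mathbf T}(u)\psi=\omega T^\dagger(u)\Phi^{-1}\psi$, at the same point $x$.
It gives an equation \eqref{baxter} for $T^\dagger$ with coefficients
$\tilde\tau_m$, in which the spins are inverted and $\psi$ is replaced by
$\psi/\Phi$. Let $m=n-k$, and let $I^c$ be the collection of complementary subsets.
Then $(x^{-1})^{I^c}=(x^I)^{-1}$. The difference equation for $\Gamma$ and the identity
$\theta(r\xi/q;p)=\theta(r/\xi;p)$ give
$$
\frac{\Phi(x^I)}{\Phi(x)}
=\prod_j\frac{\prod_{a\notin I_{j+1},\,b\in I_j}\theta(rx_{j,b}/x_{j+1,a};p)}
{\prod_{a\in I_{j+1},\,b\notin I_j}\theta(rx_{j+1,a}/x_{j,b};p)}
=\frac{h_{I^c}(x^{-1})}{h_I(x)} .
$$
Therefore $\tilde\tau_m(u)=r^{N\binom m2-N\binom k2}\tau_k(u+m-k)$. Replace $u$ by
$u+n-n\beta$. The argument of $\tau_k$ becomes $u-k\beta+m\alpha$. By \eqref{tau} the
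coefficient of $T^\dagger(u+n-k\beta)$ is then, up to a factor independent of $k$,
$$
(-1)^k\Big((-z)^kq^{-\binom k2}\Big)^N\tau_k(u-k\beta).
$$
The expression in the large brackets is $\theta(q^k/z;q)/\theta(1/z;q)$. We arrive at
the equation adjoint to \eqref{baxter}:
\begin{equation}\label{dual}
\sum_{k=0}^n(-1)^k\tau_k(u-k\beta)\,w(u-k\beta)=0,\qquad
w(u)=\theta(1/z;q)^N\,T^\dagger(u+n).
\end{equation}

Solving \eqref{baxter} for its first or its last term, we continue $T$
meromorphically to $\mathbb C$. By \eqref{tau} its poles have order at most $N$ and
lie, modulo $\ii K$, in the sets
\begin{equation}\label{poles}
-\N\alpha-\N\beta\quad(\text{left poles}),\qquad
n+\N\alpha+\N\beta\quad(\text{right poles}).
\end{equation}
The same is true for $T^\dagger$. Equations \eqref{baxter} and \eqref{dual} now hold
for all $u$.

\section{Quantum Wronskian relations}

By \eqref{tau} all the functions
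$$
v_i(u)=r^{-iNu/\beta}\,T(u+i\alpha),\qquad i\in\Z,
$$
solve \eqref{baxter}. For any solution $v$ consider the pairing
\begin{equation}\label{pair}
\langle v,w\rangle(u)=\sum_{1\leq l\leq k\leq n}(-1)^{k+1}
w(u-l\beta)\,\tau_k(u-l\beta)\,v\big(u+(k-l)\beta\big).
\end{equation}
Equations \eqref{baxter} and \eqref{dual} show that it is $\beta$-periodic. It is
a linear form in $v(u),\dots,v(u+(n-1)\beta)$, and by \eqref{dual} and \eqref{A2} the
coefficient of $v(u)$ is
\begin{equation}\label{coef}
\tau_0(u)w(u)=\lambda(u)^{-N}\Lambda^\dagger(u+n).
\end{equation}

\begin{lemma}\label{pairing}
One has $\langle v_0,w\rangle=1$ and $\langle v_i,w\rangle=0$ for $0<i<n$. Moreover,
\begin{equation}\label{local}
\Lambda(u)\Lambda^\dagger(u+n)=1+O(u^N),\qquad u\to0 .
\end{equation}
\end{lemma}
\begin{proof}
The poles of $P_i=\langle v_i,w\rangle/\theta(1/z;q)^N$ form whole progressions
$u_0+\Z\beta$. They can come only from poles of $T(u+i\alpha)$ and $T^\dagger(u+n)$ on
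the same progression. If these are all left poles, or all right poles, then $P_i$
is regular at one end of the progression and hence on all of it.

It remains to see when both kinds occur. Modulo $\ii K$ we may assume that
$u_0\in\sigma\alpha+\mathbb Q\beta$, where the rational number $\sigma$ is uniquely
defined. Recall that $n=\frac n2\alpha+\frac n2\beta$. By \eqref{poles} a left pole
requires $\sigma\leq-i$ or $\sigma\leq-n/2$. A right pole requires
$\sigma\geq n/2-i$ or $\sigma\geq0$. For $0<i<n$ these requirements are
incompatible. So $\langle v_i,w\rangle$ is entire and vanishes at $u=0$. It has
constant multipliers for the periods $\beta$ and $\ii K$, and by the argument
principle it is zero.

For $i=0$ both kinds occur only on $\Z\beta+\ii K\Z$. Near $u=0$ the terms of
\eqref{pair} with $l<k$ involve $T$ and $T^\dagger$ at points of $\Pi$, and they are
divisible by $\theta(1/z;q)^N$. By \eqref{coef},
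$\langle v_0,w\rangle=\Lambda(u)\Lambda^\dagger(u+n)+O(u^N)$. The meromorphic function
$\Lambda$ is regular at 0 with $\Lambda(0)=1$, by Theorem \ref{bound}. So
$\langle v_0,w\rangle$ is an entire elliptic function equal to 1 at $u=0$.
\end{proof}

For $1\leq a\leq n$ introduce
\begin{gather*}
D_a(u)=\det_{0\leq i,j<a}\Big(r^{N(i-j)^2/2}\,T(u+i\alpha+j\beta)\Big),\\
Q_a(u)=\frac{D_a(u-a+1)}{\lambda_a(u)^N},\qquad
\lambda_a(u)=\prod_{i=0}^{a-1}\lambda(u-a+1+2i),
\end{gather*}
and put $Q_0=D_0=1$. Thus $Q_1=\Lambda$. Up to an exponential factor, $D_a$ is the
Casorati determinant $\det(v_i(u+j\beta))$.

\begin{theorem}\label{wronsk}
For generic nomes, every $N\geq2$ and every eigenvalue $\Lambda$, the functions $Q_a$
are holomorphic in the strip $-2<\re u<n+2$. For $0<a<n$ they satisfy
\begin{equation}\label{QQ}
Q_a(u+1)Q_a(u-1)=Q_{a-1}(u)Q_{a+1}(u)+\epsilon_a(u)^N\,Q_a(u+\delta)Q_a(u-\delta).
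\end{equation}
The function $Q_n$ is a constant $\varkappa$ with $|\varkappa|=1$, and
$Q_{n-a}=\varkappa\,Q_a^\dagger$. In particular,
$$
\det_{0\leq i,j<n}\Big(r^{N(i-j)^2/2}\,T(u+i\alpha+j\beta)\Big)
=\varkappa\left(\frac{\Gamma(z)}{\Gamma(r^nz)}\right)^N .
$$
\end{theorem}
\begin{proof}
We first show that the poles of different rows of $D_a$ do not add up. Fix $u_0$.
For $u$ near $u_0$ the rows $(v_i(u+j\beta))_{j\in\Z}$ satisfy one and the same
recurrence in $j$. A row with a left pole has no right pole, so its entries are
holomorphic for large $j$. Solve the recurrence downwards. The coefficient
$\tau_0(u+j\beta)$ vanishes at $u_0$ for only one value $j=j_0$, and its zero has
order $N$. So the row equals a holomorphic sequence plus $v_i(u+j_0\beta)$ times a
holomorphic sequence \emph{independent of} $i$. Since the determinant is
alternating, all left poles together contribute a pole of order at most $N$. The
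same holds for right poles. Hence
$$
D_a(u-a+1)\,(r^{u-a+1};p,q)_\infty^N\,(r^{n-u-a+1};p,q)_\infty^N
$$
is entire. By \eqref{A3}, $Q_a$ is holomorphic for $-2<\re u<n+2$ if $a<n$, and
$Q_n$ is holomorphic for $-1<\re u<n+1$.

Under $u\to u+\beta$ the Casorati determinant of $n$ solutions is multiplied by
$\tau_0/\tau_n$. This gives
$D_n(u+\beta)=(\theta(z;p)/\theta(r^nz;p))^ND_n(u)$. By \eqref{A2}, $Q_n$ is elliptic,
and so it is a constant $\varkappa$.

The Desnanot--Jacobi identity for $D_{a+1}$ reads
$$
D_a(u)D_a(u+2)-r^{aN}D_a(u+\alpha)D_a(u+\beta)=D_{a+1}(u)D_{a-1}(u+2).
$$
Together with \eqref{A4} and
$\lambda_a(u+1)\lambda_a(u-1)=\lambda_{a-1}(u)\lambda_{a+1}(u)$, it yields \eqref{QQ}.

The solutions $v_0,\dots,v_{n-1}$ are linearly independent over the field of
$\beta$-periodic meromorphic functions. Indeed, after a shift of $u$ by a multiple
of $\alpha$ a nontrivial relation would contain $v_0$, and pairing it with $w$ would
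contradict Lemma \ref{pairing}. By Casorati's criterion none of $Q_1,\dots,Q_n$
vanishes identically.

Finally, regard Lemma \ref{pairing} as a linear system for the $n$ coefficients of
the form \eqref{pair}. Cramer's rule gives $\tau_0(u)w(u)D_n(u)=D_{n-1}(u+2)$. By
\eqref{coef} this means $Q_{n-1}=\varkappa Q_1^\dagger$. The two sequences $Q_{n-a}$
and $\varkappa Q_a^\dagger$ satisfy \eqref{QQ} and agree for $a=0,1$. So they agree for
all $a$, and $a=n$ gives $|\varkappa|^2=1$.
\end{proof}

\section{The limit of infinite width}

Denote by $\F_{d,e}$ the set of functions
\begin{equation}\label{fock}
f(u)=\prod_{j=1}^d b_{a_j}(u-\vartheta_j)\,b_{a_j}(\vartheta_j),\qquad
0<a_j<n,\quad \sum_ja_j=e,\quad \vartheta_j\in\ii\mathbb R/\ii K\Z .
\end{equation}
We think of $f$ as a state of $d$ particles with species $a_j\in\Z$ and rapidities
$\vartheta_j$. In particular $\F_{0,0}=\{1\}$. Let $\F$ be the union of all $\F_{d,e}$
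and the zero function.

\begin{theorem}\label{limit}
Let $N\to\infty$ along a sequence, and let the nomes converge to a point with
$0<p\leq q<1$. Suppose that eigenvalues $\Lambda$ converge in $\Pi$ to a function
$f\not\equiv0$. Then $f$ has the form \eqref{fock}, and
$\omega\to\prod_j\epsilon_{a_j}(\vartheta_j)$. If the nomes along the sequence are
generic, then
\begin{equation}\label{fa}
Q_a(u)\to f_a(u):=\prod_{i=0}^{a-1}f(u-a+1+2i)
\end{equation}
locally uniformly in the strip $-1<\re u<n+1$.
\end{theorem}
\begin{proof}
Eigenvalues move continuously, so by a small perturbation for each $N$ we may
assume that the nomes are generic. We may also assume that $\varkappa$ converges.
Write $\Pi_h$ for the strip $|\re u-n/2|<h$. We use two facts repeatedly. First,
$\epsilon_a^N\to0$ locally uniformly in $\Pi$. Second, holomorphic functions which
converge locally uniformly off a discrete set converge on that set as well. This
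allows us to divide in \eqref{QQ} by any factor whose limit is not identically zero.

By assumption $Q_1$ converges in $\Pi_{n/2}$. Solving \eqref{QQ} for $Q_{a+1}$, we find
by induction that $Q_a$ has a limit $f_a\not\equiv0$ in $\Pi_{n/2+1-a}$ for $a\leq n/2$.
The relation $Q_{n-a}=\varkappa Q_a^\dagger$ covers the other values of $a$. So all
$Q_a$ have nonzero limits in $\Pi_1$.

Suppose that all $Q_a$ converge in $\Pi_h$, where $1\leq h<n/2+1$. Put
$h'=\min(h+\beta,\,n/2+1)$. For $0<\re u-n/2<h'-1$ the point $u$ lies in $\Pi$, and the
points $u$, $u-1$, $u\pm\delta$ lie in $\Pi_h$. Solving \eqref{QQ} for $Q_a(u+1)$, we
see that $Q_a$ converges for $1<\re u-n/2<h'$. The same holds on the left side. Now
$Q_a$ is holomorphic between these two substrips by Theorem \ref{wronsk}, and $|Q_a|$
is $\ii K$-periodic. By the maximum principle and Vitali's theorem it converges in
the whole of $\Pi_{h'}$. After finitely many steps we reach $h=n/2+1$.

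The limits are thus holomorphic for $-1<\re u<n+1$ and satisfy
$$
f_a(u+1)f_a(u-1)=f_{a-1}(u)f_{a+1}(u),\qquad f_0=1,\quad f_n=\varkappa,\quad
f_{n-1}=\varkappa f^\dagger .
$$
These equations continue them meromorphically to $\mathbb C$ and give the product
formula in \eqref{fa}. Hence $f(u)f_{n-1}(u\pm n)=\varkappa$, that is,
\begin{equation}\label{refl}
f(u)\,\overline{f(-\bar u)}=1=f(u)\,\overline{f(2n-\bar u)} .
\end{equation}
So $|f|=1$ on the boundary of $\Pi$, and $f$ has finitely many zeros in $\Pi$ modulo
$\ii K$.

We claim that their real parts are integers. If not, choose a zero $u_0\in\Pi$ with
the least non-integer real part $y$, and put $a=\lceil y\rceil$. Consider
$$
f_a(a-1-\bar u_0)=\prod_{i=0}^{a-1}f(2i-\bar u_0).
$$
The first factor has a pole by \eqref{refl}. The arguments of the other factors
have non-integer real parts in $(-y,y)$. Those with positive real part are not zeros
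of $f$, by the choice of $y$. Those with negative real part are not zeros by
\eqref{refl}, since $f$ has no poles in $\Pi$. So $f_a$ has a pole with real part
$a-1-y\in(-1,0)$, which is impossible.

Divide $f$ by the product \eqref{fock} with the same zeros. The quotient has no
zeros in $\overline\Pi$. Its modulus is periodic and equals 1 on the boundary, and
its value at $u=0$ is 1. So it equals 1. Finally,
$\omega=\Lambda(n)\to f(n)=\prod_j\epsilon_{a_j}(\vartheta_j)$.
\end{proof}

\section{Counting of states and the partition function}

Theorem \ref{limit} does not yet show that any nonzero limit occurs. For this we
need one estimate near $p=q=0$. Here we regard eigenvalues as functions of $t$.

\begin{lemma}\label{small}
Fix an irrational $\beta$. There are $r_0>0$ and $N_0$ such that for $r\leq r_0$ and
$N\geq N_0$ no eigenvalue vanishes in $1/2\leq|t|\leq1$, and every eigenvalue
satisfies $|\Lambda|^2\geq1/2$ on $|t|=1$.
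\end{lemma}
\begin{proof}
Let now $\mathsf d$ be summed over the sites. Then
\begin{equation}\label{G}
\mathbf Q(u)=\prod_j\left(\frac{\Gamma(z)}{\lambda(u)}\,G_t(x_j,y_j)\,
\frac{W_{r/t}(y_j,x_{j+1})}{W_r(y_j,y_{j+1})}\right)\circ t^{\mathsf d}.
\end{equation}
For a weight $\kappa$ of $SU(n)$ put $\rho(\kappa)=\sum_a\kappa_a-n\min_a\kappa_a$, and sum
this over the sites. The function $\rho$ is subadditive. After multiplication by the
Weyl denominator, $t^{\mathsf d}$ becomes the Fourier multiplier $t^{\rho(\kappa)}$ up
to a scalar. In the norm defined by $\mu_0$ we therefore have
$$
\|t^{\mathsf d}x^\kappa t^{-\mathsf d}\|\leq4^{\rho(\kappa)+\rho(-\kappa)},\qquad
1/4\leq|t|\leq4 .
$$
Equip Fourier series with the $\ell^1$-norm having this submultiplicative weight. As
$r\to0$, each of the $N$ factors in \eqref{G} tends to 1 in this norm, uniformly in the
annulus $1/4\leq|t|\leq4$. So do $d\mu/d\mu_0$ and its inverse, which enter the adjoint
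operator.

Fix $\varepsilon>0$ and substitute \eqref{G} in $\mathbf Q(u)\mathbf Q(-\bar u)^*$ for
$|t|=1$. If $r\leq r_0(\varepsilon)$, the resulting series is holomorphic in the annulus,
with norm at most $(1+\varepsilon)^N$. Hence $Y=\Lambda(u)\Lambda^\dagger(u+n)-1$ satisfies
$|Y|\leq2(1+\varepsilon)^N$ there. By \eqref{local} it has a zero of order at least $N$ at
$t=1$. So $|Y|\leq2(1+\varepsilon)^Ne^{-Ng(t)}$, where $g$ is the Green function of the
annulus with the pole 1. For small $\varepsilon$ and large $N$ this gives $|Y|\leq1/2$ in
$1/2\leq|t|\leq1$. For small $r_0$ both factors of $1+Y$ are holomorphic there, by
Theorem \ref{wronsk}. On $|t|=1$ we have $1+Y=|\Lambda|^2$.
\end{proof}

\begin{theorem}\label{spectrum}
Let $n\geq2$ and $0<p,q<1$. As $N\to\infty$ the following holds.
\begin{enumerate}
\item The distance from $\Lambda$ to $\F$ tends to zero uniformly over all eigenvalues.
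\item Fix $d,e$ and a sufficiently small $\eta>0$. For large $N$ the number of
eigenvalues within $\eta$ of $\F_{d,e}$ is the coefficient of $X^dY^e$ in
$\prod_{a=1}^{n-1}(1-XY^a)^{-N}$.
\item The single eigenvalue near $\F_{0,0}$ has $\omega=1$ and equals $1+O(e^{-cN})$
uniformly in $\overline\Pi$, for some $c>0$.
\item Near $\F_{1,a}$ there is exactly one eigenvalue for each $\omega$ with
$\omega^N=1$. It equals $b_a(u-\vartheta)b_a(\vartheta)+o(1)$, where
$\epsilon_a(\vartheta)=\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose an irrational $\beta_0\in(0,\beta)$ and take $r_0<\min(r,2^{-n})$ from Lemma
\ref{small} for $\beta_0$. Let the parameters range over the rectangle
$[r_0,r]\times[\beta_0,1]$. By Theorem \ref{bound} the eigenvalues form a normal family.
So Theorem \ref{limit} gives statement 1, uniformly on the rectangle.

The sets $\F_{d,e}$ are compact and disjoint, depend continuously on $r$, and tend to
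the zero function as $d\to\infty$. For small $\eta$ each of them is therefore at
distance more than $3\eta$ from the rest of $\F$, on the whole rectangle. For large $N$
all eigenvalues are within $\eta/2$ of $\F$. Since they move continuously, the number
of those near $\F_{d,e}$ with a given $\omega$ is constant on the rectangle. We compute
it at $(r_0,\beta_0)$.

For $\beta=\beta_0$ and $r\leq r_0$ let $m$ and $m'$ be the winding numbers of $\Lambda$ and
$\omega\Lambda^\dagger$ along the circle $|t|=1/2$. They are defined by Lemma \ref{small},
because $\omega\Lambda^\dagger$ is also an eigenvalue of $\mathbf Q$. By the same lemma and
Jensen's formula,
\begin{equation}\label{jensen}
\max_{|t|=1/2}|\Lambda|\geq2^{-m-1}.
\end{equation}
By \eqref{b}, eigenvalues close to $\F_{d,e}$ have $(m,m')=(nd-e,\,e)$. Conversely, at
$r=r_0$ an eigenvalue with these winding numbers stays away from zero by
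\eqref{jensen}. For large $N$ it is then close to one of finitely many sets $\F_{d',e'}$,
and the winding numbers force $(d',e')=(d,e)$.

Now fix $N$ and let $r$ decrease from $r_0$ to 0. On $|t|=1/2$ the operators $\mathbf Q$ and
$\widetilde{\mathbf Q}$ are norm continuous up to $r=0$, by \eqref{G}. By \eqref{jensen}
the number of eigenvalues with given $m,m',\omega$ is constant. At $r=0$ we have
$\mathbf Q=t^{\mathsf d}$, and the products $\prod_js_{\nu_j}(x_j)$ diagonalize
$\mathbf Q$ and $\widetilde{\mathbf Q}$. Each column of height $n-a$ in one of the diagrams
$\nu_j$ contributes $(n-a,\,a)$ to $(m,m')$. This proves statement 2. For $d=0$ the
eigenvector is constant, so $\omega=1$. For $d=1$ the $N$ vectors are permuted cyclically
by $\mathbf U$, so each $\omega$ occurs once. With Theorem \ref{limit} this proves
statement 4.

It suffices to prove the estimate in statement 3 for generic nomes, uniformly on the
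rectangle. By \eqref{fa} all $Q_a$ tend to 1 for $-1/2\leq\re u\leq n+1/2$. So for large
$N$ we have $\chi=1$ and $\log Q_a=\sum_lc_{a,l}z^l$. By \eqref{QQ}, for
$1/2\leq\re u\leq n-1/2$,
$$
\sum_l\big((r^l+r^{-l})c_{a,l}-c_{a-1,l}-c_{a+1,l}\big)z^l=O(e^{-cN}).
$$
For $l\neq0$ we have $c_{0,l}=c_{n,l}=0$, and the inverse of this tridiagonal system has
norm at most $(r^l+r^{-l}-2)^{-1}$. Cauchy's estimates on the two boundary lines give
$|c_{1,l}z^l|\leq Ce^{-cN}r^{|l|/2}$ in $\overline\Pi$. The constant term is bounded by
means of $\Lambda(0)=1$.
\end{proof}

\begin{theorem}\label{partition}
Let $n\geq2$, $0<p,q<1$ and $u,u'\in\Pi$. If $M,N\to\infty$ with $M/N$ and $N/M$
bounded, then for some $c>0$
$$
Z_{M,N}(u,u')=\big(\lambda(u)\lambda(u')\big)^{MN}\big(1+O(e^{-cN})\big).
$$
For large $N$ the operator $\mathbf T(u)\widetilde{\mathbf T}(u')$ has a unique eigenvalue
of the largest modulus, and it is simple. If $u=u'$ is real, the ratio of the second
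largest modulus to the largest one tends to \eqref{gap}.
\end{theorem}
\begin{proof}
The normalized eigenvalues are $L=\omega\Lambda(u)\Lambda^\dagger(u')$. One of them is
$1+O(e^{-cN})$. There is $k<1$ such that $|f(u)f^\dagger(u')|\leq k^d$ on $\F_{d,e}$. By
Theorem \ref{spectrum} all other eigenvalues satisfy $|L|\leq k+o(1)$. For fixed
$\varepsilon>0$, the number of those with $|L|>\varepsilon$ is bounded by a power of $N$.
The Hilbert--Schmidt norms of the kernels give $\sum|L|\leq C^N$. So the remaining
eigenvalues contribute at most $\varepsilon^{M-1}C^N$ to $\sum L^M$. Taking $\varepsilon$
small we obtain the first two statements.

For real $u=u'$, statements 1 and 4 of Theorem \ref{spectrum} show that the ratio
tends to $\max_{a,\vartheta}|\epsilon_a(u-\vartheta)|$. Let $g$ be the Green function of
the cylinder $\Pi/\ii K\Z$ with the pole $u$. Then
$$
-\log|\epsilon_a(u-\vartheta)|=g(a+\vartheta)+g(n-a+\vartheta).
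$$
Comparing $g$ with its mirror images by the maximum principle, we see that
$g(y+\ii s)$ is smallest at $s=K/2$. There $\partial_s^2g\geq0$, and hence
$\partial_y^2g\leq0$. So $g(y+\ii K/2)+g(n-y+\ii K/2)$ is concave in $y$ and symmetric
about $n/2$. Its minimum over $y=1,\dots,n-1$ is attained at $y=1$. The limit is thus
$|\epsilon_1(u-\ii K/2)|$, which equals \eqref{gap}.
\end{proof}

\section{Connection with the affine Toda theory}

Relations \eqref{QQ} also determine the interaction of the particles. Put
$$
S_{aa'}(u)=\frac{B_{aa'}(u+\delta)\,B_{aa'}(u-\delta)}{B_{aa'}(u+1)\,B_{aa'}(u-1)},
\qquad B_{aa'}(u)=\prod_{i=0}^{a-1}b_{a'}(u-a+1+2i).
$$
These functions have modulus 1 on the imaginary axis.

Let the nomes be generic, and let eigenvalues converge to \eqref{fock} with distinct
rapidities. Take $a=a_j$. The function $f_a$ vanishes at $1+\vartheta_j$. By Hurwitz's
theorem $Q_a$ has a zero $1+\vartheta_j^{(N)}$ with $\vartheta_j^{(N)}\to\vartheta_j$. Put
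$u=\vartheta_j^{(N)}$ in \eqref{QQ}. The factor $Q_a(u-1)$ is finite by Theorem
\ref{wronsk}, so the left side vanishes. By \eqref{fa} the ratio
$Q_a(u+\delta)Q_a(u-\delta)/Q_{a-1}(u)Q_{a+1}(u)$ tends to
$\prod_lS_{aa_l}(\vartheta_j-\vartheta_l)$. We have obtained the asymptotic Bethe
equations.

\begin{theorem}\label{bethe}
Under these assumptions, for $j=1,\dots,d$,
$$
\lim_{N\to\infty}\ \epsilon_{a_j}\big(\vartheta_j^{(N)}\big)^N
\prod_{l=1}^dS_{a_ja_l}(\vartheta_j-\vartheta_l)=-1 .
$$
\end{theorem}

Consider these explicit functions as $r\to1$ with $\beta$ fixed. Then $K\to\infty$ and
$b_a(u)\to[a-u]/[a+u]$, where $[u]=\sin(\pi u/2n)$. Let $u$ be real and
$\vartheta=\ii K/2+\ii n\zeta/\pi$. The method of images for the Green function gives the
one-particle energy
$$
-\log|b_a(u-\vartheta)|\sim4e^{-\pi K/2n}\,\sin\frac{\pi u}{n}\,
\sin\frac{\pi a}{n}\,\cosh\zeta .
$$
The dispersion law becomes relativistic, with masses proportional to $\sin(\pi a/n)$.
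At the same time
$$
S_{11}(u)\to\frac{[u+2]\,[u-\alpha]\,[u-\beta]}{[u-2]\,[u+\alpha]\,[u+\beta]} .
$$
These are the masses and the basic scattering amplitude of the $A_{n-1}^{(1)}$ affine
Toda theory proposed in \cite{AFZ}. The exchange of $p$ and $q$, which underlies the
elliptic modular double used in \cite{DS}, becomes the weak-strong coupling duality
$\beta\to2-\beta$.

\section{Conclusion}

We have proved the inversion relation formula for the elliptic gamma function model
of arbitrary rank and described its low-lying spectrum. The transfer matrix has a
spectral gap in the whole square $0<p,q<1$. The gap depends on the nomes only through
$pq$ and closes as $pq\to1$. The absence of zeros of the dominant eigenvalue, which is
assumed in the inversion relation method, is here a consequence of unitarity and of
the Wronskian relations.

In gauge theory terms, Theorem \ref{partition} evaluates the superconformal index of
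the $SU(n)^{2MN}$ quiver theory on a square lattice, at finite $n$, up to an
exponentially small relative error. The index is an elliptic hypergeometric integral
of dimension $2MN(n-1)$, and the answer is a power of an explicit infinite product.

Several questions are not settled here. We have treated positive nomes and equal
vertical rapidities only; in particular, the second physical regime $q=\bar p$ is not
covered. For $d\geq2$ we have counted the states and derived their Bethe equations, but
we have not shown that every solution of these equations occurs. Finally, the limit
$r\to1$ was taken in the explicit formulae after $N\to\infty$. A construction of the
affine Toda field theory would require control of \eqref{QQ} when both limits are
taken together.

\section{Appendix}

We use the products $(z;p)_\infty=\prod_{i\geq0}(1-zp^i)$ and
$(z;p,q)_\infty=\prod_{i,j\geq0}(1-zp^iq^j)$, and put
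$$
\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z)=\frac{(pq/z;p,q)_\infty}{(z;p,q)_\infty},\qquad \Gamma(z,z')=\Gamma(z)\Gamma(z').
$$
These functions satisfy
\begin{gather*}
\theta(p/z;p)=\theta(z;p),\qquad \theta(p^mz;p)=(-z)^{-m}p^{-\binom m2}\theta(z;p),\\
\Gamma(qz)=\theta(z;p)\Gamma(z),\qquad \Gamma(z)\Gamma(pq/z)=1 .
\end{gather*}

In the next two formulae $\theta(\xi)=\theta(\xi;p)$; see \cite{Ros} for the classical
facts used. Let $X,Y\in(\mathbb C^*)^n$ and $z=X_1\cdots X_n$. A holomorphic function
on $\mathbb C^*$ with $\phi(p\xi)=(-\xi)^{-n}\phi(\xi)$ satisfies the interpolation
formula $\phi(Y_a)=\sum_bC(Y,X)_{ab}\,\phi(X_b)$, where
\begin{equation}\label{interp}
C(Y,X)_{ab}=\frac{\theta(zY_a/X_b)}{\theta(z)}\prod_{l\neq b}
\frac{\theta(Y_a/X_l)}{\theta(X_b/X_l)} .
\end{equation}
By the Frobenius determinant formula, the minor with rows $J$ and columns $I$ equals
\begin{equation}\label{frob}
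\frac{\theta(zY_J/X_I)}{\theta(z)}\cdot
\frac{\prod_{a<b;\ a,b\in J}Y_b\,\theta(Y_a/Y_b)}{\prod_{a<b;\ a,b\in I}X_b\,\theta(X_a/X_b)}
\cdot\frac{\prod_{a\in J,\,b\notin I}\theta(Y_a/X_b)}{\prod_{a\in I,\,b\notin I}\theta(X_a/X_b)},
\end{equation}
where $X_I=\prod_{a\in I}X_a$.

The function \eqref{lam} is continued meromorphically by
$$
\lambda(u)=\frac{E(r^{u+2})\,E(r^{n-u+2})}{E(r^u)\,E(r^{n-u})},\qquad
E(z)=\prod_{i,j,k\geq0}(1-zp^iq^jr^{nk})^{(-1)^k}.
$$
Here $E$ is holomorphic and has no zeros for $|z|<1$, and
$$
E(z)E(r^nz)=(z;p,q)_\infty,\qquad
\frac{E(z)E(pqz)}{E(pz)E(qz)}=\frac{(z;r^{2n})_\infty}{(r^nz;r^{2n})_\infty}.
$$
The product defining $\lambda_a$ telescopes:
$$
\lambda_a(u)=\frac{E(r^{u+a+1})\,E(r^{n-u+a+1})}{E(r^{u-a+1})\,E(r^{n-u-a+1})}.
$$
With $z=r^u$, the first relation for $E$ gives
\begin{gather}
\frac{\Gamma(z)}{\lambda(u)}=\frac{E(r^2/z)\,E(r^n/z)}{E(r^2z)\,E(r^nz)},\label{A1}\\
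\lambda(u)\lambda(u+n)=\frac1{\theta(z;p)\,\theta(1/z;q)},\qquad
\lambda_n(u+n-1)=\frac{\Gamma(z)}{\Gamma(r^nz)},\label{A2}\\
\lambda_a(u)=\frac{E(r^{u+a+1})\,E(r^{u+n-a+1})\,E(r^{n-u+a+1})\,E(r^{2n-u-a+1})}
{(r^{u-a+1};p,q)_\infty\,(r^{n-u-a+1};p,q)_\infty}.\label{A3}
\end{gather}
The second relation gives
\begin{equation}\label{A4}
r^a\,\frac{\lambda_a(u+\delta)\,\lambda_a(u-\delta)}{\lambda_a(u+1)\,\lambda_a(u-1)}
=-z\,\frac{\theta(r^a/z;r^{2n})\,\theta(r^{n-a}/z;r^{2n})}
{\theta(r^az;r^{2n})\,\theta(r^{n-a}z;r^{2n})}=\epsilon_a(u).
\end{equation}

\end{document}
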